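\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A fourth-order dispersive flow for closed curves]
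{A fourth-order dispersive flow for closed curves:
well-posedness in the energy space and
necessity of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fourth-order analogue of the Schr\"odinger flow for closed
curves on a compact Riemann surface, which contains models of spin
chains and vortex filaments. When the curvature of the surface is
constant, we prove local well-posedness in the energy space $H^2$,
with unconditional uniqueness and for all values of the coefficients.
Uniqueness was previously known for curves of class $H^6$.
The solutions are global in the defocusing Hamiltonian case and in the
integrable case. When the curvature is not constant, we prove that a
generic smooth curve along which it varies admits no solution of class
$H^3$, in either time direction. Constant curvature is therefore
necessary and sufficient for the local solvability of the problem with
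smooth data.
\end{abstract}
\maketitle

\section{Introduction}

When the unknown of a dispersive equation takes values in a manifold,
the curvature of the target enters the lower order terms of the
linearized equation. On a compact spatial domain there is no local
smoothing, and these terms may decide whether the initial value problem
can be solved at all. In this paper we determine the surfaces on which
a fourth-order flow of closed curves is solvable, and we solve it on
these surfaces in the energy space.

The problem is the following. Let $(N,J,g)$ be a compact connected
Riemann surface with a hermitian metric, let $S$ be its Gaussian
curvature, and let $\TT=\RR/2\pi\ZZ$. We seek $u=u(t,x)\in N$ with
\begin{align}
&u_t=a\,J_u\nabla_x^3u_x+\{\lambda+b\,g(u_x,u_x)\}J_u\nabla_xu_x
+c\,g(\nabla_xu_x,u_x)J_uu_x,
\label{eq:pde}\\
&u(0,x)=u_0(x),\qquad x\in\TT.
\label{eq:data}
\end{align}
Here $\nabla_x$ is the covariant derivative along $u$, and
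$a\ne0$, $b$, $c$, $\lambda$ are real constants.

On the unit sphere, \eqref{eq:pde} with $\lambda=1$ and $c=2b-3a$
describes a Heisenberg spin chain with biquadratic exchange \cite{LPD}
and a vortex filament with a deformed core \cite{FM}. This model is
completely integrable if $c=0$. More generally, if $S$ is constant and
$c=2b-3aS$, then \eqref{eq:pde} is the Hamiltonian flow of
\begin{equation}
E(u)=\int_\TT\Big\{\frac a2|\nabla_xu_x|^2-\frac\lambda2|u_x|^2
+\frac{aS-b}4|u_x|^4\Big\}dx,
\label{eq:E}
\end{equation}
an energy of the type considered by Ding and Wang \cite{DW}. For this
reason we call $H^2(\TT;N)$ the energy space.

For curves parametrized by $\RR$, Chihara and Onodera \cite{CO} solved
the problem locally in time for every compact K\"ahler target, using
local smoothing. On $\TT$, Guo, Zeng and Su \cite{GZS} constructed local
weak solutions of the integrable model. Chihara \cite{Ch} analyzed the
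associated linear systems and observed that constant curvature makes
them well-posed. Onodera solved the nonlinear problem for the sphere in
\cite{O17a}, and then proved the following.

\begin{theoremA}[{\cite[Theorem~1.1]{O17}}]
Let $S$ be constant and let $k\geqslant6$ be an integer. If
$u_0\in C(\TT;N)$ and $u_{0x}\in H^k(\TT;TN)$, then
\eqref{eq:pde}-\eqref{eq:data} has a unique solution with
$u_x\in C([-T,T];H^k(\TT;TN))$, where $T>0$ is determined by
$\|u_{0x}\|_{H^4}$.
\end{theoremA}

Existence alone is obtained in \cite{O17} for $k\geqslant4$. For a
related equation on locally Hermitian symmetric spaces, Onodera later
proved existence for $k\geqslant4$ \cite{O19} and uniqueness for
$k\geqslant5$ \cite{O22}. To our knowledge these are the best results
for the periodic flow. He also remarked in \cite{O17}, on the basis of
\cite{Ch}, that the hypothesis on $S$ is unlikely to be removable, and
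he singled out a multiple of
\begin{equation}
\II(u)=\frac a{4\pi}\int_\TT\p_x\{S(u)\}\,g(u_x,u_x)\,dx
\label{eq:I}
\end{equation}
as the expected obstruction. We know of no proof of this expectation.

There is a parallel theory for fourth-order Schr\"odinger equations on
$\TT$, in which the unknown plays the role of $u_x$. Segata \cite{Se}
proved well-posedness in $H^4$ for scalar equations, and Onodera
\cite{O24,O26} treated systems in $H^4$ and $H^5$. Kato \cite{Ka} reached
$H^1$ for scalar equations under a condition on the coefficients. For
equation \eqref{eq:q} below, his condition means that $c=0$ or
$aS+2b+c=0$. His theorem concerns periodic functions, whereas a closed
curve produces a function with holonomy.

Our first result replaces $k\geqslant6$ in Theorem~A by $k\geqslant1$,
without any condition on the coefficients, and adds continuous
dependence.

\begin{theorem}\label{thm:lwp}
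Let $S$ be constant. For each $K>0$ there is $T=T(K,a,b,c,\lambda,S)>0$
such that the following holds for every integer $k\geqslant1$.
If $u_0\in H^{k+1}(\TT;N)$ and $\|u_{0x}\|_{H^1}<K$, then
\eqref{eq:pde}-\eqref{eq:data} has a solution
$u\in C([-T,T];H^{k+1}(\TT;N))$, and $u$ depends continuously on $u_0$ in
these topologies. Moreover, two solutions in $C(I;H^2(\TT;N))$ which
coincide at one point of an interval $I$ coincide on $I$.
\end{theorem}

\begin{theorem}\label{thm:gwp}
Let $S$ be constant and $c=2b-3aS$. Assume one of the following:
\[
\text{\rm(i)}\ \ a(aS-b)>0,\qquad
\text{\rm(ii)}\ \ b=aS\ \text{and}\ a\lambda\leqslant0,\qquad
\text{\rm(iii)}\ \ c=0.
\]
Then every solution in Theorem~\ref{thm:lwp} extends to
$C(\RR;H^{k+1}(\TT;N))$.
\end{theorem}

The third result shows that the hypothesis on $S$ is necessary.

\begin{theorem}\label{thm:non}
Let $X$ be $C^\infty(\TT;N)$, or $H^{k+1}(\TT;N)$ with an integer
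$k\geqslant2$. Let $X_0\subset X$ be the open set of curves along which
$S$ is not constant. The data $u_0\in X_0$ for which
\eqref{eq:pde}-\eqref{eq:data} has a solution in $C([0,T];H^3(\TT;N))$ or
in $C([-T,0];H^3(\TT;N))$, for some $T>0$, form a meagre subset of $X_0$.
\end{theorem}

If $S$ is not constant, then $X_0$ is a nonempty Baire space. Hence
Theorems~\ref{thm:lwp} and \ref{thm:non} give the following.

\begin{corollary}
For every integer $k\geqslant2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is constant.
\item[(ii)] \eqref{eq:pde}-\eqref{eq:data} is locally well-posed in
$H^{k+1}(\TT;N)$.
\item[(iii)] Every smooth $u_0$ admits a solution in
$C([0,T];H^3(\TT;N))$ for some $T>0$.
\end{enumerate}
\end{corollary}

\underline{Notation.}
We embed $N$ isometrically in some $\RR^d$ and regard $H^s(\TT;N)$ as a
closed subset of $H^s(\TT;\RR^d)$. For vector fields along a curve,
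$\|V\|_{H^k}^2=\sum_{j\leqslant k}\int_\TT|\nabla_x^jV|^2dx$. Thus
$u\in H^{k+1}(\TT;N)$ means $u_x\in H^k(\TT;TN)$, as in Theorem~A.
We write $J$ as multiplication by $i$. The mean of a periodic function
is $[f]$, and $\lr\xi=(1+\xi^2)^{1/2}$.

\begin{remark}\label{rem:sol}
In a holomorphic coordinate $z$ on $N$, \eqref{eq:pde} takes the form
\begin{equation}
z_t=ia\,\p_x^4z+G(z).
\label{eq:z}
\end{equation}
Each term of $G$ is a smooth function of $z$ times a product of
derivatives of $z$ and $\bar z$, each of order at most three and of total
order at most four. Since $H^1\cdot H^{-1}\subset H^{-1}$ and
$L^1\subset H^{-1}$, the map $G$ is continuous from $H^2_{\rm loc}$ to
$H^{-1}_{\rm loc}$. By a \emph{solution} we mean a map
$u\in C(I;H^2(\TT;N))$ which satisfies \eqref{eq:z} in the sense of
distributions in every chart. No auxiliary condition is imposed.
\end{remark}

\begin{remark}
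Case (iii) of Theorem~\ref{thm:gwp} contains the integrable model of
\cite{GZS}, and case (ii) contains the Hamiltonian flow of the bienergy.
We do not know whether solutions are global for the remaining
coefficients. Theorem~\ref{thm:non} does not exclude solutions which are
merely of class $H^2$.
\end{remark}

The proof of existence starts from the generalized Hasimoto
transformation \cite{CSU,O08}; see \cite{RRS} for the role of holonomy on
$\TT$. In a parallel frame, $u_x$ becomes a function $q$ which solves a
semilinear equation losing two derivatives. We estimate $q$ by a modified
energy, as in \cite{Kw,Se}, but we divide by the exact resonance function,
as in the normal form method \cite{BIT,Ka}. Compactness in the top norm
comes from slowly growing weights, a device of \cite{KTz}.

The main difficulty is uniqueness. The equation for $q$ contains the
resonant term $[|q|^2]q_{xx}$, and $[|q|^2]$ is in general not conserved.
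The difference of two solutions therefore loses two derivatives, and the
condition in \cite{Ka} serves to avoid this loss. We do not subtract the
two functions $q$. Instead we consider the isometry which carries one
moving frame to the other. This is a variant of McGahagan's comparison by
parallel transport \cite{Mc}. An off-diagonal entry $w$ of this isometry
satisfies a linear equation with polynomial principal part. Its worst
resonant term vanishes because the two curves have the same holonomy, and
the next one is removed by translating the curves. The remaining terms
are estimated in $L^2$ by two normal forms.

For Theorem~\ref{thm:non} we show that the $n$-th Fourier mode of $q$ is
amplified at a rate proportional to $n\,\II(u)$. A solution with
$\II(u)\ne0$ therefore forces additional regularity on its initial value.
This mechanism is known for scalar equations
\cite{Ts,KT,KO1,KKO}. We iterate the gain and use a category argument to
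reach smooth data. Sets of data with a bounded solution are used for a
similar purpose in \cite{KO2}.

Section~\ref{sec:ex} constructs local solutions.
Theorems~\ref{thm:lwp}, \ref{thm:gwp} and \ref{thm:non} are proved in
Sections~\ref{sec:un}, \ref{sec:gl} and \ref{sec:non}, respectively.
Reversing time changes only the signs of $a,b,c,\lambda$, so we work
with $t\geqslant0$ throughout.

\section{Proof of the existence of a time-local solution}\label{sec:ex}

In this section we prove the following approximation theorem. It
contains the existence part of Theorem~\ref{thm:lwp}, because smooth
curves are dense.

\begin{theorem}\label{thm:ex}
Let $S$ be constant and $K>0$. There is $T>0$, depending only on
$K,a,b,c,\lambda,S$, with the following property. Let $k\geqslant1$, and
let $u_0^n$ be smooth curves with $\|u_{0x}^n\|_{H^1}<K$ which converge to
$u_0$ in $H^{k+1}$. Then there are solutions
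$u^n\in C([-T,T];H^{k+7})$ with data $u_0^n$, and a subsequence converges
in $C([-T,T];H^{k+1})$ to a solution with datum $u_0$.
\end{theorem}

The proof has four steps. In the first one $S$ need not be constant.

\medskip\noindent{\bf 1. Moving frames.}
Let $e$ be a unit vector field along a smooth map $u(t,x)$. Put
$\sigma=S(u)$, and define complex functions $q,p$ and real functions
$A,B$ by
\[
u_x=qe,\qquad u_t=pe,\qquad \nabla_te=iAe,\qquad \nabla_xe=iBe.
\]
The identity $\nabla_tu_x=\nabla_xu_t$ and the definition of curvature give
\begin{equation}
q_t+iAq=p_x+iBp,\qquad A_x-B_t=\sigma\im(q\bar p).
\label{eq:str}
\end{equation}
Write $\rho=|q|^2$ and
\begin{align*}
P(q)&=i\Big(aq_{xxx}+\lambda q_x+b\rho q_x+\frac c2\rho_xq\Big),\\
F&=\frac a2\rho_{xx}-\frac{3a}2|q_x|^2+\frac\lambda2\rho+\frac{b+c}4\rho^2.
\end{align*}
If $B=0$, then \eqref{eq:pde} says that $p=P(q)$. Differentiation shows
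that $F_x=\im(P(q)\bar q)$. Note that $q\mapsto F$ is continuous from
$H^1_{\rm loc}$ to $H^{-1}_{\rm loc}$.

Let $\mathcal Y=C(I;H^2_{\rm loc})\cap C^1(I;H^{-2}_{\rm loc})$. Since
$H^2\cdot H^{-2}\subset H^{-2}$, mollification shows that the product rule
and the chain rule hold in $\mathcal Y$.

\begin{lemma}\label{lem:frame}
Let $u$ be a solution on a compact interval $I$, viewed as a map on
$I\times\RR$. There is a unit field $e$ along $u$, whose angle with each
coordinate frame is of class $\mathcal Y$, such that $B=0$,
$q\in C(I;H^1_{\rm loc})$, $A\in C(I;H^{-1}_{\rm loc})$ and
\begin{equation}
p=P(q),\qquad q_t=p_x-iAq,\qquad A_x=-\sigma F_x.
\label{eq:sys}
\end{equation}
It is unique up to rotation by a $C^1$ function of $t$.
\end{lemma}

\begin{proof}
Consider first a small rectangle which $u$ maps into a chart. Let $e_0$
be the unit coordinate frame, with $\nabla e_0=i\theta e_0$ for a smooth
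real one-form $\theta$. Fix a test function $\chi(x)$ with integral one,
and set $e=e^{i\phi}e_0$, where $\phi_x=-\theta(z_x)$ and
$\int\phi\chi\,dx=0$. Apply the same construction to the mollification
$z^\ep$ of $z$ in $x$. Then $z^\ep\to z$ in $\mathcal Y$,
$\phi^\ep\to\phi$ in $C(H^2)$, and $q^\ep\to q$ in $C(H^1)$.

By \eqref{eq:z} and the continuity of $G$,
\[
z_t^\ep-ia\p_x^4z^\ep-G(z^\ep)\to0\quad\text{in }C(H^{-1}).
\]
Hence $p^\ep=P(q^\ep)+r^\ep$ with $r^\ep\to0$ in $C(H^{-1})$. By
\eqref{eq:str},
\[
A^\ep_x=-\sigma^\ep F^\ep_x+\sigma^\ep\im(q^\ep\ol{r^\ep})
\to-\sigma F_x\quad\text{in }C(H^{-2}).
\]
Moreover $A^\ep=\phi_t^\ep+\theta(z_t^\ep)$, so
$\int A^\ep\chi\,dx=\int\theta(z_t^\ep)\chi\,dx$ converges uniformly in $t$.
Thus $A^\ep$ converges in $C(H^{-1})$, and $\phi^\ep_t$ converges in
$C(H^{-2})$. We can now pass to the limit in \eqref{eq:str} and obtain
\eqref{eq:sys}.

The angle $\psi$ between two such fields is independent of $x$ and of
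class $\mathcal Y$, so it is a $C^1$ function of $t$. Rotation by $\psi(t)$
changes $(q,p,A)$ into $(e^{-i\psi}q,e^{-i\psi}p,A+\psi')$ and preserves
\eqref{eq:sys}. The local fields can therefore be joined, first in $x$ and
then in $t$.
\end{proof}

By the uniqueness assertion,
$e(t,x+2\pi)=e^{-2\pi i\vartheta(t)}e(t,x)$ for a real $C^1$ function
$\vartheta$. Then
\begin{equation}
q(t,x+2\pi)=e^{2\pi i\vartheta}q(t,x),\qquad
\vartheta'=-[A_x]=-[\sigma_xF].
\label{eq:hol}
\end{equation}

At a fixed time, $\nabla_x^ju_x=(\p_x^jq)e$, and $(u,e)$ solves
$\p_x(u,e)=(\re q)X_1+(\im q)X_2$ for two smooth vector fields on the
compact unit tangent bundle. The usual composition estimates, applied to
this equation and to the equation of parallel transport, give two facts.
A bound for $q$ in $H^s$, $s\geqslant1$, bounds $u$ in $H^{s+1}$. A family
of closed curves is relatively compact in $H^{k+1}$ if and only if the
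corresponding functions $q$ are relatively compact in $H^k(0,2\pi)$.

\medskip\noindent{\bf 2. Multilinear estimates.}
From now until the end of Section~\ref{sec:gl}, $S$ is constant. Then
$\vartheta$ is constant by \eqref{eq:hol}, and we take it in $[0,1)$. The
function $A+SF$ depends only on $t$, and we rotate $e$ so that $A=-SF$.
Functions with the periodicity \eqref{eq:hol} are expanded as
$f=\sum_{\xi\in\ZZ+\vartheta}\hat f(\xi)e^{i\xi x}$, with
$\|f\|_{H^s}=\|\lr\xi^s\hat f\|_{\ell^2}$ and $\|f\|=\|f\|_{H^0}$.
No constant below depends on $\vartheta$.

Let $\Gamma$ be the set of $(\xi_1,\dots,\xi_4)\in(\ZZ+\vartheta)^4$ with
$\xi_4=\xi_1-\xi_2+\xi_3$, and put
\[
\mu=\xi_1-\xi_2,\qquad\nu=\xi_3-\xi_2,\qquad\xi^*=\max_j\lr{\xi_j}.
\]
For a function $m$ on $\Gamma$, also written $m(\xi_1,\xi_2,\xi_3)$, define
\[
T_m(f_1,f_2,f_3)=\sum_\Gamma m\,\hat f_1(\xi_1)\ol{\hat f_2(\xi_2)}
\hat f_3(\xi_3)e^{i\xi_4x}.
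\]
Let $T'_m$ be the part of this sum with $\mu\nu\ne0$, and let
$\Lambda(m;f_1,\dots,f_4)=[T'_m(f_1,f_2,f_3)\bar f_4]$.
With $\LL=\p_t-ia\p_x^4$, the system \eqref{eq:sys} becomes
\begin{equation}
\LL q=i\lambda q_{xx}+iT_{m_0}(q,q,q)
+iS\Big(\frac\lambda2\rho+\frac{b+c}4\rho^2\Big)q,
\label{eq:q}
\end{equation}
where $m_0$ is a real quadratic form, symmetric in $\xi_1,\xi_3$.
The resonance function is
\[
\Omega=a(\xi_1^4-\xi_2^4+\xi_3^4-\xi_4^4)
=-a\mu\nu\{3(\xi_1+\xi_3)^2+\mu^2+\nu^2\}.
\]
Thus $|\Omega|\sim|\mu\nu|(\xi^*)^2$ when $\mu\nu\ne0$, and
\begin{equation}
\frac d{dt}\Lambda(M/\Omega;f_1,\dots,f_4)=i\Lambda(M;f_1,\dots,f_4)
+\sum_{j=1}^4\Lambda(M/\Omega;\dots,\LL f_j,\dots).
\label{eq:nf}
\end{equation}
All our estimates use the kernel
$\KK=\sum\lr{\ell}^{-1}\lr{\ell'}^{-1}$, where the sum runs over pairs of
distinct members $\ell,\ell'$ of the list
$\mu,\nu,\xi_1,\xi_2,\xi_3,\xi_4$.

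\begin{lemma}\label{lem:K}
Let $j\ne l$ and $\xi^\circ=\max(\lr{\xi_j},\lr{\xi_l})$. In {\rm(iii)} and
{\rm(iv)} assume $\mu\nu\ne0$.
\begin{enumerate}
\item[(i)] $\sum_\Gamma\KK\prod_{n=1}^4|\hat f_n(\xi_n)|
\lesssim\prod_{n=1}^4\|f_n\|$.
\item[(ii)] $(\xi^*)^2\lesssim\KK\prod_{n=1}^4\lr{\xi_n}$.
\item[(iii)] If $|M|\lesssim(\xi^*)^2$, then
$|M/\Omega|\lesssim\KK\lr{\xi_j}/\xi^*$.
\item[(iv)] If $|M|\lesssim\xi^*\xi^\circ$, or if $j-l$ is even and
$|M|\lesssim(\xi^*)^2$, then
\[
|M/\Omega|\lesssim\KK\lr{\xi_j}\lr{\xi_l}(\xi^*)^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The six linear forms are pairwise independent on $\Gamma$. Given
$\ell,\ell'$, choose $n$ such that $\ell,\ell',\xi_n$ are independent. Then
\[
\sum_\Gamma\lr\ell^{-2}\lr{\ell'}^{-2}|\hat f_n(\xi_n)|^2\lesssim\|f_n\|^2.
\]
The other three frequencies parametrize $\Gamma$, so the Cauchy--Schwarz
inequality gives (i).

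(ii) The two largest $\lr{\xi_n}$ are comparable, and $\KK$ dominates the
reciprocal of the product of the other two.

(iii) Divide $\xi^*\leqslant\lr{\xi_j}+|\mu|+|\nu|$ by
$|\mu\nu|\lr{\xi_j}$. This gives
\begin{equation}
\xi^*/|\mu\nu|\lesssim\KK\lr{\xi_j},
\label{eq:key}
\end{equation}
which implies (iii).

(iv) In the first case, apply \eqref{eq:key} to the smaller of
$\lr{\xi_j},\lr{\xi_l}$. The second case reduces to the first unless
$\xi^\circ<\xi^*/10$. But then $|\mu|,|\nu|\gtrsim\xi^*$, because $j-l$ is
even. Hence $|M/\Omega|\lesssim(\xi^*)^{-2}$, and it remains to note that
$\KK\lr{\xi_j}\lr{\xi_l}\geqslant1$.
\end{proof}

By (i) and (ii), $T_m$ is bounded from $(H^1)^3$ to $H^{-1}$ whenever
$|m|\lesssim(\xi^*)^2$. In particular,
\begin{equation}
\|\LL q\|_{H^{-1}}\leqslant C(\|q\|_{H^1}).
\label{eq:Lq}
\end{equation}

\medskip\noindent{\bf 3. Energy estimates.}
Let $s\geqslant1$. By a \emph{weight} we mean a function $\omega$ on
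$[1,\infty)$ such that $\omega(1)=1$, $\omega(y)/y$ is nondecreasing, and
$\omega(y)/y^s$ is nonincreasing. Put
$\|f\|_\omega=\|\omega(\lr\xi)\hat f\|_{\ell^2}$.

\begin{proposition}\label{prop:ap}
Let $u\in C([0,T];H^5)$ be a solution with $\|q(t)\|_{H^1}\leqslant K$.
Then
\[
\|q(t)\|_\omega^2\leqslant3e^{Ct}\|q(0)\|^2_\omega,
\]
where $C$ depends only on $K,s,a,b,c,\lambda,S$.
\end{proposition}

\begin{proof}
The functions $\min(\omega(y),Ry)$, $R\geqslant1$, are weights. By
monotone convergence we may therefore assume $\omega(y)=O(y)$, and then
all the sums below may be differentiated term by term. Write
$\omega_j=\omega(\lr{\xi_j})$ and $\omega_*=\omega(\xi^*)$.

Since $\omega(3y)\leqslant3^s\omega(y)$, Young's inequality bounds the last
term of \eqref{eq:q} by $C\|q\|_\omega$ in the norm $\|\cdot\|_\omega$. If
$\xi_r$ is the largest of $\xi_1,\xi_2,\xi_3$ in modulus, then
$\omega_4/\lr{\xi_4}\lesssim\omega_r/\lr{\xi_r}$. Hence
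Lemma~\ref{lem:K}(i),(ii) gives
\begin{equation}
\|\lr{\p_x}^{-2}\LL q\|_\omega\leqslant C\|q\|_\omega.
\label{eq:Lqw}
\end{equation}

The part of $T_{m_0}(q,q,q)$ with $\mu\nu=0$ multiplies each $\hat q(\xi)$
by a real number, so it does not affect $\|q\|_\omega$. Symmetrizing the
rest, we obtain
\[
\frac d{dt}\|q\|_\omega^2=i\Lambda(M;q,q,q,q)+O(\|q\|_\omega^2),
\]
where
\begin{align*}
2M={}&\omega_4^2m_0(\xi_1,\xi_2,\xi_3)-\omega_3^2m_0(\xi_2,\xi_1,\xi_4)\\
&+\omega_2^2m_0(\xi_1,\xi_4,\xi_3)-\omega_1^2m_0(\xi_2,\xi_3,\xi_4).
\end{align*}
Let $\xi_j,\xi_l$ be the two smallest frequencies in modulus, and let
$\xi_{j'},\xi_{l'}$ be the other two. Clearly
$|M|\lesssim\omega_*^2(\xi^*)^2$. We claim that
$|M|\lesssim\omega_*^2\xi^*\xi^\circ$ if $j-l$ is odd. Since $M$ is
invariant under $\xi_1\leftrightarrow\xi_3$ and under
$\xi_2\leftrightarrow\xi_4$, we may assume $\{j,l\}=\{1,2\}$. The last two
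terms are $O(\omega(\xi^\circ)^2(\xi^*)^2)=O(\omega_*^2(\xi^\circ)^2)$. For
the first two, use $|\xi_3-\xi_4|\leqslant2\xi^\circ$ and the fact that
$\omega^2$ has Lipschitz constant at most $2s\omega_*^2/\xi^*$ on
$[1,\xi^*]$. This proves the claim.

Lemma~\ref{lem:K}(iii),(iv) now gives
\begin{equation}
\Big|\frac M\Omega\Big|\lesssim\KK\,\omega_{j'}\omega_{l'}
\min\Big\{\frac{\lr{\xi_j}\lr{\xi_l}}{(\xi^*)^2},\
\frac{\lr{\xi_j}}{\lr{\xi_l}},\ \frac{\lr{\xi_l}}{\lr{\xi_j}}\Big\}.
\label{eq:MO}
\end{equation}
Define
\[
\EE=\|q\|_\omega^2-\re\Lambda(\mathbf 1_{\xi^*>L}M/\Omega;q,q,q,q).
\]
By the first bound in \eqref{eq:MO} we can fix $L$, depending only on the
stated constants, so that
$\frac12\|q\|_\omega^2\leqslant\EE\leqslant\frac32\|q\|_\omega^2$.

We differentiate $\EE$ by \eqref{eq:nf}. The part of $\Lambda(M)$ with
$\xi^*>L$ cancels, and the remaining part is $O(L^2K^2\|q\|_\omega^2)$. If
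$\LL q$ stands in position $j'$ or $l'$, we use \eqref{eq:Lqw} and the first
bound in \eqref{eq:MO}. If it stands in position $j$ or $l$, we use
\eqref{eq:Lq} and one of the other two bounds. In each case
Lemma~\ref{lem:K}(i) gives $O(\|q\|_\omega^2)$. Thus
$\EE'\leqslant C\EE$.
\end{proof}

\noindent{\bf 4. Passage to the limit.}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Theorem~A provides local solutions $u^n$ of class $H^{k+7}$. Apply
Proposition~\ref{prop:ap} with $\omega(y)=y$ and with $3K$ in place of $K$,
and choose $T$ so that $e^{CT}=2$. A continuity argument gives
$\|q^n(t)\|_{H^1}^2\leqslant6K^2$ as long as $u^n$ exists and
$t\leqslant T$. The proposition with $\omega(y)=y^{k+6}$ then bounds
$u^n(t)$ in $H^{k+7}$. By Theorem~A, $u^n$ extends to $[0,T]$.

The periodic functions $e^{-i\vartheta_nx}q^n(0)$ form a relatively compact
set in $H^k(\TT)$, so their Fourier tails are uniformly small. Hence there
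is a weight $\omega$, with $s=k+1$, such that $\omega(y)/y^k\to\infty$ and
$\sup_n\|q^n(0)\|_\omega<\infty$. By Proposition~\ref{prop:ap},
$\|q^n(t)\|_\omega$ is bounded uniformly in $n$ and $t$. Therefore all the
curves $u^n(t)$ lie in one compact subset of $H^{k+1}$. Also
$u^n_t=P(q^n)e^n$ is bounded in $H^{-2}(\TT;\RR^d)$. By the
Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];H^{k+1})$.
The limit is a solution by Remark~\ref{rem:sol}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lwp}}\label{sec:un}

It remains to prove uniqueness and continuous dependence. Let
$u_1,u_2\in C(I;H^2)$, $I=[0,T]$, be solutions with the same initial value.
Constants in this section may depend on these two solutions. We proceed
as follows.
\begin{enumerate}
\item[1.] The relative position $w$ of the two frames.
\item[2.] The equation for $w$ and its resonant terms.
\item[3.] Removal of interactions from high to low frequencies.
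\item[4.] The energy estimate for $w$.
\item[5.] Conclusion.
\end{enumerate}

\medskip\noindent{\bf 1. The relative position $w$ of the two frames.}
Choose frames $e_r$, $r=1,2$, with $A_r=-SF_r$ and $e_1=e_2$ at $t=0$.
They have the same constant $\vartheta$. Put
\begin{equation}
\Pi_r=[\im(\bar q_r\p_xq_r)],\qquad \kappa=\frac{aS+2b-c}4,\qquad
\tau_r(t)=2\kappa\int_0^t\Pi_r\,dt'.
\label{eq:tau}
\end{equation}
We replace $(u_r,e_r)(t,x)$ by $(u_r,e_r)(t,x+\tau_r(t))$ and keep the same
notation. This does not change $\Pi_r$. The relations $B_r=0$ and
$A_r=-SF_r$ persist, and $\LL q_r$ is still bounded in $H^{-1}$. However,
now
\[
p_r=P(q_r)+2\kappa\Pi_rq_r.
\]

The universal cover of $N$ is the Riemann sphere, the plane or a disc,
with the metric $4|dz|^2/(1+S|z|^2)^2$. The group
\[
\mathcal G=\left\{\begin{pmatrix}\alpha&\zeta\\-S\bar\zeta&\bar\alpha
\end{pmatrix}:\ |\alpha|^2+S|\zeta|^2=1\right\}
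\]
acts on it by M\"obius transformations, and $\mathcal G/\{\pm1\}$ is the
group of orientation-preserving isometries. The orbit map of the unit
vector $\frac12\p/\p(\re z)$ at $z=0$ is a double cover of the unit tangent
bundle. We lift $(u_r,e_r)$ to maps $\Phi_r:I\times\RR\to\mathcal G$ with
$\Phi_1=\Phi_2$ at $t=0$. These maps are of class $\mathcal Y$. The
definitions of $q,p,A,B$ translate into
\begin{equation}
\Phi_r^{-1}\p_x\Phi_r=\frac12\begin{pmatrix}0&q_r\\-S\bar q_r&0\end{pmatrix},
\quad
\Phi_r^{-1}\p_t\Phi_r=\frac12\begin{pmatrix}iA_r&p_r\\-S\bar p_r&-iA_r
\end{pmatrix}.
\label{eq:MC}
\end{equation}
Define $\alpha$ and $w$ by
\[
h=\Phi_1^{-1}\Phi_2=\begin{pmatrix}\alpha&w/2\\-S\bar w/2&\bar\alpha
\end{pmatrix}.
\]
Then $\alpha,w\in\mathcal Y$ and $w(0)=0$.

The two lifts have the same deck transformation and the same $\vartheta$.
Hence $\Phi_r(t,x+2\pi)=\gamma\,\Phi_r(t,x)k_\vartheta$, where
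$k_\vartheta=\operatorname{diag}(e^{-i\pi\vartheta},e^{i\pi\vartheta})$ and
$\gamma\in\mathcal G$ is independent of $r,t,x$. It follows that
$h(t,x+2\pi)=k_\vartheta^{-1}h(t,x)k_\vartheta$. So $\alpha$ is periodic,
and $w$ has the periodicity \eqref{eq:hol}. From \eqref{eq:MC} we get
\begin{align}
w_x&=\alpha q_2-\bar\alpha q_1,\qquad
\alpha_x=\frac S4(q_1\bar w-w\bar q_2),
\label{eq:wx}\\
w_t&=\alpha p_2-\bar\alpha p_1+\frac{iS}2(F_1+F_2)w.
\label{eq:wt}
\end{align}
The periodicity of $\alpha$ has two consequences:
\begin{equation}
S\,[q_1\bar w-w\bar q_2]=0,\qquad
\|\alpha-[\alpha]\|_{L^\infty}\lesssim\|w\|.
\label{eq:con}
\end{equation}

\medskip\noindent{\bf 2. The equation for $w$ and its resonant terms.}
We write $f\equiv f'$ if $\|f-f'\|\lesssim\|w\|$ uniformly on $I$. Put
\begin{align*}
E_n&=\alpha_x\p_x^nq_2-\bar\alpha_x\p_x^nq_1\\
&=\frac S4\big\{(q_1\p_x^nq_2+q_2\p_x^nq_1)\bar w
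-(\bar q_1\p_x^nq_1+\bar q_2\p_x^nq_2)w\big\},\\
Y&=\alpha(\rho_2-\rho_1)=w_x\bar q_2+q_1\bar w_x,
\end{align*}
where the second expressions come from \eqref{eq:wx}. Note that
$E_0\equiv0$ and $\alpha_x\equiv0$. Differentiating \eqref{eq:wx}, we find
\begin{align*}
\alpha q_{2x}-\bar\alpha q_{1x}&=w_{xx}-E_0,\\
\alpha q_{2xxx}-\bar\alpha q_{1xxx}&=\p_x^4w-\p_x^2E_0-\p_xE_1-E_2.
\end{align*}
Writing each $\rho_r$ as $\frac12(\rho_1+\rho_2)\pm\frac12(\rho_2-\rho_1)$,
we also find
\begin{align*}
2(\alpha\rho_2q_{2x}-\bar\alpha\rho_1q_{1x})
&\equiv(\rho_1+\rho_2)w_{xx}+Yq_{2x}+\bar Yq_{1x},\\
2(\alpha\rho_{2x}q_2-\bar\alpha\rho_{1x}q_1)
&\equiv(\rho_1+\rho_2)_xw_x+Y_xq_2+\bar Y_xq_1,\\
2(\alpha\Pi_2q_2-\bar\alpha\Pi_1q_1)
&=(\Pi_1+\Pi_2)w_x+(\Pi_2-\Pi_1)(\alpha q_2+\bar\alpha q_1).
\end{align*}
Substitution into \eqref{eq:wt} gives
\begin{equation}
\begin{split}
\LL w\equiv{}&i\lambda w_{xx}+\kappa(\Pi_1+\Pi_2)w_x
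+\kappa(\Pi_2-\Pi_1)(\alpha q_2+\bar\alpha q_1)\\
&+i\sum_{r=1}^2T_{m_1}(q_r,q_r,w)+iT_{m_2}(q_1,w,q_2),
\end{split}
\label{eq:w0}
\end{equation}
where
\begin{align*}
m_1={}&-\frac{aS}4(\xi_4^2+\xi_4\xi_1+\xi_1^2)
-\frac{aS}4(\xi_1^2+\xi_1\xi_2+\xi_2^2)\\
&-\frac b2\xi_3(\xi_1+\xi_3)-\frac c4\xi_3(\xi_1+\xi_3-2\xi_2),\\
m_2={}&\frac{aS}4\{2\xi_4^2+\xi_4(\xi_1+\xi_3)+\xi_1^2+\xi_3^2\}
+\frac b2\xi_2(\xi_1+\xi_3)+\frac c4\xi_2(\xi_1+\xi_3-2\xi_2).
\end{align*}
The second term of $m_1$ comes from $F_r$, and the other terms containing
$S$ come from the $E_n$.

Consider the part of the second line of \eqref{eq:w0} with $\mu\nu=0$.
The terms with $\mu=\nu=0$ are $\equiv0$, since $\xi\hat q_r(\xi)$ is
bounded. The part $\mu=0$ of $T_{m_1}(q_r,q_r,w)$ multiplies $\hat w(\xi)$
by the real number
\[
\sum_\eta m_1(\eta,\eta,\xi)|\hat q_r(\eta)|^2=O(\lr\xi^2).
\]
There remain the part $\nu=0$ of $T_{m_1}$ and the parts $\mu=0$, $\nu=0$ of
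$T_{m_2}$. From the explicit formulas,
\[
m_2(\xi,\eta,\eta)=m_2(\eta,\eta,\xi)=-m_1(\xi,\eta,\eta)
=aS\xi^2+\frac{aS+2b+c}4\xi\eta+\kappa\eta^2.
\]
Denote this polynomial by $m_3(\xi,\eta)$, and put
$\delta(\eta)=\hat q_1(\eta)\ol{\hat w(\eta)}-\hat w(\eta)\ol{\hat q_2(\eta)}$.
The remaining parts have the Fourier coefficient
\[
i\hat q_2(\xi)\sum_\eta m_3(\xi,\eta)\delta(\eta)
-i\hat q_1(\xi)\sum_\eta m_3(\xi,\eta)\ol{\delta(\eta)}.
\]
The contribution of $aS\xi^2$ vanishes by \eqref{eq:con}. The contribution
of $\xi\eta$ is $\equiv0$, because $q_r\in H^1$. The contribution of
$\kappa\eta^2$ is $i\kappa(Zq_2-\bar Zq_1)$, where, by \eqref{eq:wx} and
\eqref{eq:con},
\begin{align*}
Z&=[q_{1x}\bar w_x-w_x\bar q_{2x}]
=[\bar\alpha(q_1\bar q_2)_x]-[\alpha(\bar q_1q_{1x}+q_2\bar q_{2x})]\\
&=i[\alpha](\Pi_2-\Pi_1)+O(\|w\|).
\end{align*}
Therefore
\[
i\kappa(Zq_2-\bar Zq_1)\equiv
-\kappa(\Pi_2-\Pi_1)(\alpha q_2+\bar\alpha q_1),
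\]
which cancels the third term on the right of \eqref{eq:w0}. We have shown
that
\begin{equation}
\LL w=i\beta w+i\cT w+f_0,\qquad
\cT w=\sum_{r=1}^2T'_{m_1}(q_r,q_r,w)+T'_{m_2}(q_1,w,q_2),
\label{eq:w}
\end{equation}
where $\|f_0\|\lesssim\|w\|$ and $\beta$ is a time-dependent Fourier
multiplier with a real symbol of size $O(\lr\xi^2)$.

\medskip\noindent{\bf 3. Removal of interactions from high to low
frequencies.}
Fix $\ep\in(0,1)$. The sets $q_r(I)$ and $w(I)$ are compact in $H^1$. By
Lemma~\ref{lem:K}(i),(ii) we can choose $L_1$ so that the part $f_1$ of
$i\cT w$ with $\xi^*>L_1$ satisfies $\|f_1\|_{H^{-1}}\leqslant\ep$ on $I$.
From now on we restrict $\cT$, and all the multipliers derived from it, to
$\xi^*\leqslant L_1$, and we add $f_1$ to the right side of \eqref{eq:w}.
All the multilinear sums are then finite. No constant below depends on
$\ep$ or $L_1$. Put $d=\|w\|+\ep$.

In each term of $\cT w$, let $\xi_j,\xi_l$ be the frequencies of the two
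factors $q$, and let $\zeta$ be the frequency of $w$. Split
$\cT=\cT^0+\cT^1$, where $\cT^1$ is the part with $\lr\zeta>2\lr{\xi_4}$.
By Lemma~\ref{lem:K}(i),(ii),
\begin{equation}
\|\cT^0v\|_{H^{-2}}\lesssim\|v\|,\qquad\|\cT^1v\|\lesssim\|v\|_{H^2},
\label{eq:T01}
\end{equation}
and the same bounds hold for any partial sum. Thus
\[
\LL w=f+i\cT^1w,\qquad f=i\beta w+i\cT^0w+f_0+f_1,\qquad
\|f\|_{H^{-2}}\lesssim d.
\]
The term $\cT^1w$ is not controlled by $\|w\|$, even in $H^{-2}$. The next
lemma removes it above any given frequency.

\begin{lemma}\label{lem:split}
There is $R_0$ such that for each $R\geqslant R_0$ there is
$v\in\mathcal Y$ with
\[
\|v-w\|\lesssim R^{-2}\|w\|,\qquad\|\LL v-f\|\lesssim R^{3/2}d.
\]
\end{lemma}

\begin{proof}
On the support of $\cT^1$ we have $\lr\zeta\leqslant2(|\xi_j|+|\xi_l|)$,
and hence $\xi^\circ\sim\xi^*$. Let $\cT^1_{\leqslant R}$ and $\cT^1_{>R}$
be the parts with $\xi^*\leqslant R$ and $\xi^*>R$. The symbol of
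$\cT^1_{\leqslant R}$ is $O(R\xi^\circ)$, and
$\sum_{|\xi|\leqslant R}\lr\xi|\hat q_r(\xi)|\lesssim R^{1/2}$. Young's
inequality gives
\begin{equation}
\|\cT^1_{\leqslant R}w\|\lesssim R^{3/2}\|w\|.
\label{eq:low}
\end{equation}

Let $\BB$ be the real-linear operator obtained from $\cT^1_{>R}$ by
dividing its symbols by $\Omega$. Let $\BB'$ be the sum of the operators
obtained from $\BB$ by replacing one factor $q_r$ by $\LL q_r$.
Lemma~\ref{lem:K}(iv) applies to $\BB$, since $\xi^\circ\sim\xi^*$, and
Lemma~\ref{lem:K}(iii) applies to $\BB'$. They give
\begin{equation}
R^2\|\BB\|_{L^2\to L^2}+\|\BB\|_{L^2\to H^2}+\|\BB\|_{H^{-2}\to L^2}
+\|\BB'\|_{L^2\to L^2}\lesssim1.
\label{eq:B}
\end{equation}
For large $R$ we can therefore define $v$ implicitly by $v+\BB v=w$, and
the first assertion follows. The operator $\BB$ involves finitely many
modes and is $C^1$ in $t$, so $v\in\mathcal Y$.

As in \eqref{eq:nf}, $\LL(\BB v)=i\cT^1_{>R}v+\BB\LL v+\BB'v$. Consequently
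\[
(1+\BB)\LL v=f+f_*,\qquad
f_*=i\cT^1_{\leqslant R}w+i\cT^1_{>R}\BB v-\BB'v.
\]
By \eqref{eq:T01}, \eqref{eq:low} and \eqref{eq:B},
$\|f_*\|\lesssim R^{3/2}\|w\|$. Finally
$\LL v-f=(1+\BB)^{-1}(f_*-\BB f)$, and $\|\BB f\|\lesssim d$ by
\eqref{eq:B}.
\end{proof}

\noindent{\bf 4. The energy estimate for $w$.}
Since $w$ is bounded in $H^1$, we have $[f_1\bar w]=O(\ep)$. Thus
\eqref{eq:w} gives
\begin{equation}
\frac d{dt}\|w\|^2=\QQ(w,w)+O(\|w\|^2+\ep),
\label{eq:dw}
\end{equation}
where
\begin{align*}
\QQ(v,v')&=\re\Big\{i\sum_{r=1}^2\Lambda(M_1;q_r,q_r,v,v')
+i\Lambda(M_2;q_1,v,q_2,v')\Big\},\\
M_1&=m_1(\xi_1,\xi_2,\xi_3)-m_1(\xi_2,\xi_1,\xi_4),\qquad M_2=2m_2.
\end{align*}
The quadratic form $M_1$ vanishes when $\xi_1=\xi_2=0$, so
$|M_1|\lesssim\xi^*\max(\lr{\xi_1},\lr{\xi_2})$. In the term with $M_2$ the
factors $q$ occupy positions $1$ and $3$. Thus Lemma~\ref{lem:K}(iv)
applies to every term, with $j,l$ the positions of the factors $q$.

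For dyadic $L\geqslant1$, let $\QQ_L$ be the part of $\QQ$ with
$L\leqslant\xi^*<2L$. Let $\widetilde\QQ_L$ be obtained from $\QQ_L$ by
replacing $iM_1,iM_2$ by $M_1/\Omega,M_2/\Omega$. Let $\widetilde\QQ'_L$ be
the sum of the forms obtained from $\widetilde\QQ_L$ by replacing one
factor $q_r$ by $\LL q_r$. Lemma~\ref{lem:K} yields
\begin{equation}
\begin{gathered}
|\QQ_L(v,v')|\lesssim L^2\|v\|\|v'\|,\qquad
|\widetilde\QQ_L(v,v')|\lesssim L^{-2}\|v\|\|v'\|,\\
\sum_L|\widetilde\QQ'_L(v,v')|\lesssim\|v\|\|v'\|,\\
\sum_L\big(|\widetilde\QQ_L(f,v)|+|\widetilde\QQ_L(v,f)|\big)
\lesssim\|f\|_{H^{-2}}\|v\|.
\end{gathered}
\label{eq:QL}
\end{equation}

For large $L$, apply Lemma~\ref{lem:split} with $R=L^{7/6}$ and call the
resulting function $w_L$. Then
\[
\|w_L-w\|\lesssim L^{-7/3}\|w\|,\qquad \LL w_L=f+f_L,\qquad
\|f_L\|\lesssim L^{7/4}d,
\]
and $f$ does not depend on $L$. Define
\[
\EE=\|w\|^2-\sum_{L\geqslant L_0}\widetilde\QQ_L(w_L,w_L).
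\]
By \eqref{eq:QL} we can fix $L_0$ so that
$\frac12\|w\|^2\leqslant\EE\leqslant\frac32\|w\|^2$. By \eqref{eq:nf},
\begin{align*}
\frac d{dt}\widetilde\QQ_L(w_L,w_L)={}&\QQ_L(w_L,w_L)
+\widetilde\QQ'_L(w_L,w_L)\\
&+\widetilde\QQ_L(f+f_L,w_L)+\widetilde\QQ_L(w_L,f+f_L).
\end{align*}
The terms containing $f_L$ are $O(L^{-1/4}d^2)$. In the other terms,
replacing $w_L$ by $w$ costs $O(L^{-1/3}d^2)$. Both errors are summable
over dyadic $L$.

After this replacement, $\sum_{L\geqslant L_0}\QQ_L(w,w)$ cancels against
the corresponding part of \eqref{eq:dw}. The sum over $L<L_0$ is
$O(\|w\|^2)$. The last two lines of \eqref{eq:QL} bound the remaining sums
by $O(d^2)$. Hence $\EE'\leqslant C(\EE+\ep)$. Since $\EE(0)=0$,
Gronwall's inequality gives $\|w\|^2\leqslant C\ep$ on $I$. As $\ep$ is
arbitrary, $w=0$.

\medskip\noindent{\bf 5. Conclusion.}
Since $w=0$, the isometry $h$ fixes $z=0$, so the two translated solutions
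coincide. Then $\Pi_1=\Pi_2$, and $\tau_1=\tau_2$ by \eqref{eq:tau}. Hence
the original solutions coincide.

By uniqueness, the whole sequence in Theorem~\ref{thm:ex} converges. Now
let $u_0^n\to u_0$ in $H^{k+1}$, where all the data satisfy the bound in
Theorem~\ref{thm:lwp} but need not be smooth. For each $n$ choose a smooth
datum, with the same bound, which is within $1/n$ of $u_0^n$ in $H^{k+1}$
and whose solution is within $1/n$ of $u^n$ in $C([-T,T];H^{k+1})$. These
smooth data converge to $u_0$, so their solutions converge to $u$.
Therefore $u^n\to u$, and Theorem~\ref{thm:lwp} is proved. \qed

\section{Proof of Theorem~\ref{thm:gwp}}\label{sec:gl}

By Theorem~\ref{thm:lwp} it suffices to bound $\|q(t)\|_{H^1}$ on bounded
time intervals. Locally in time, every solution is a limit in $C(H^2)$ of
the regular solutions in Theorem~\ref{thm:ex}. We may therefore derive the
following identities for regular solutions.

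Put $\Psi=-aq_{xx}-\lambda q+(aS-b)\rho q$. By \eqref{eq:E} and
\eqref{eq:sys},
\[
\frac{dE}{dt}=\re\int_\TT\bar\Psi\,(p_x+iSFq)\,dx.
\]
We have $\re(i\bar\Psi q)=-a\,\p_x\im(\bar qq_x)$, $F_x=\re(i\bar pq)$ and
$iq\im(\bar qq_x)=\rho q_x-\frac12\rho_xq$. Integration by parts gives
\[
\frac{dE}{dt}=\re\int_\TT\bar p\,\Big\{aq_{xxx}+\lambda q_x+b\rho q_x
+\frac{2b-3aS}2\rho_xq\Big\}dx.
\]
When $c=2b-3aS$, the expression in braces equals $-ip$, so $E$ is
conserved. Similarly,
\begin{equation}
\frac d{dt}\int_\TT\rho\,dx=-2\re\int_\TT p\,\bar q_x\,dx
=c\int_\TT\rho_x\im(q\bar q_x)\,dx.
\label{eq:mass}
\end{equation}

In case (i), $E/a\geqslant C^{-1}\|q\|_{H^1}^2-C$. In case (ii), $E/a$
bounds $\|q_x\|^2$. The right side of \eqref{eq:mass} is then
$O(\|q\|_{L^\infty}^2)=O(1+\|q\|^2)$, and Gronwall's inequality bounds
$\|q\|$. In case (iii), $\|q\|$ is conserved, and the inequality
$\|q\|_{L^4}^4\lesssim\|q\|^3\|q\|_{H^1}$ shows that $E/a$ bounds
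$\|q\|_{H^1}$. \qed

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

In this section $S$ is an arbitrary curvature function. The proof has
three steps.

\medskip\noindent{\bf 1. The equation in a periodic frame.}
Let $u\in C([0,T];H^3)$ be a solution, with $T\leqslant1$. The holonomy may
now depend on time, so we replace the frame $e$ of Lemma~\ref{lem:frame} by
the periodic frame $e^{i\vartheta(t)x}e$. Then $B=\vartheta(t)$, the new
$q,p,A$ are periodic, and Fourier frequencies are integers. We allow any
determination of $\vartheta$ with $|\vartheta(0)|<2$.

Put $D=\p_x+i\vartheta$. In $P(q)$ and $F$, the derivatives acting on $q$
are replaced by $D$, and \eqref{eq:sys} becomes
\[
q_t=Dp-iAq,\qquad A_x=\vartheta'-\sigma F_x.
\]
After a rotation depending only on $t$, we have
$A=-\sigma F+\p_x^{-1}(\sigma_xF)$. Here $\p_x^{-1}f$ is the primitive of
$f-[f]$ with mean zero.

Suppose that $q$ is bounded in $H^s$ for a real $s\geqslant2$. Then
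$\sigma$ is bounded in $H^{s+1}$, and $\vartheta,\vartheta'$ are bounded by
\eqref{eq:hol}. Since $H^{s-1}$ is an algebra,
$\sigma_xF-\frac a2(\sigma_x\rho_x)_x$ is bounded in $H^{s-1}$. Hence
$\p_x^{-1}(\sigma_xF)-\frac a2\sigma_x\rho_x$ is bounded in $H^s$. It
follows that
\begin{equation}
q_t=iaD^4q+i\lambda D^2q+i\mathcal N+\mathcal R,
\label{eq:var}
\end{equation}
where $\mathcal R$ is bounded in $H^s$ and
\[
\mathcal N=b\rho D^2q+\Big(b+\frac c2\Big)\rho_xDq
+\frac{c+a\sigma}2\rho_{xx}q-\frac{3a}2\sigma|Dq|^2q
-\frac a2\sigma_x\rho_xq.
\]
In particular, $\mathcal N$ is bounded in $H^{s-2}$ and $q_t$ is bounded in
$H^{-2}$. Also $\sigma_t=dS(pe)$ is bounded in $H^{-1}$.

\medskip\noindent{\bf 2. Gain of regularity.}

\begin{proposition}\label{prop:gain}
Let $s\geqslant2$ and $K\geqslant1$. Suppose that
$\|q(t)\|_{H^s}\leqslant K$ and $\II(u(t))\geqslant1/K$ on $[0,T]$. Then
\begin{align}
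|\hat q(0,n)|&\leqslant Cn^{-s-1/4}\qquad(n\geqslant1),
\label{eq:g1}\\
\sup_{0\leqslant t\leqslant T/2}\|q(t)\|_{H^{s+1/5}}
&\leqslant C\big(1+\|q(0)\|_{H^{s+1/5}}\big),
\label{eq:g2}
\end{align}
where $C$ depends only on $s,K,T$, the coefficients and $(N,g)$.
\end{proposition}

\begin{proof}
Let $L$ be a large dyadic number. Write $f=f^\flat+f^\sharp$, where
$f^\flat$ is the part of $f$ with frequencies $|n|\leqslant L/100$. Then
\begin{gather*}
\|\p_x^jq^\sharp\|\lesssim L^{j-s}\ \ (j\leqslant2),\qquad
\|\p_x^jq^\sharp\|_{L^\infty}\lesssim L^{j-3/2}\ \ (j\leqslant1),\\
\|q^\flat_{xx}\|_{L^\infty}\lesssim L^{1/2},\qquad
\|\sigma^\sharp\|_{H^1}\lesssim L^{-s}.
\end{gather*}
Both parts of $q$ and of $\sigma$ are bounded in $W^{1,\infty}$.

Expand $\mathcal N$ into monomials and split every factor. Products of low
parts have no frequencies with $|n|\geqslant L/2$. Each of the following
kinds of products is $O(L^{1/2-s})$ in $L^2$.
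\begin{itemize}
\item Those with a high second derivative and another high factor. They
are $O(L^{2-s}L^{-3/2})$.
\item Those without a high second derivative in which $\sigma$, $\sigma_x$,
or an undifferentiated $q$ or $\bar q$ is high. They are
$O(L^{-s}L^{1/2})$.
\item Those with two high first derivatives of $q$ or $\bar q$. They are
$O(L^{1-s}L^{-1/2})$.
\end{itemize}
In all the other products exactly one factor is high, and it is a
derivative of $q$ or $\bar q$. Therefore, on frequencies
$|n|\geqslant L/2$,
\begin{equation}
\mathcal N=\gamma_1q_{xx}+\gamma_2q_x+\gamma_3\bar q_{xx}+\gamma_4\bar q_x
+O_{L^2}(L^{1/2-s}).
\label{eq:para}
\end{equation}
The coefficients are evaluated at $q^\flat,\sigma^\flat$, and they are
\begin{align*}
\gamma_1={}&\Big(b+\frac{c+a\sigma}2\Big)\rho,\qquad
\gamma_3=\frac{c+a\sigma}2q^2,\\
\gamma_2={}&2ib\vartheta\rho+\Big(b+\frac c2\Big)(\rho_x+\bar qDq)
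+(c+a\sigma)q\bar q_x-\frac{3a}2\sigma q\ol{Dq}-\frac a2\sigma_x\rho,\\
\gamma_4={}&\Big(b+\frac c2-\frac{3a}2\sigma\Big)qDq+(c+a\sigma)qq_x
-\frac a2\sigma_xq^2.
\end{align*}
Their frequencies satisfy $|l|\leqslant L/25$. The function $\gamma_1$ is
real, and
\[
\re\gamma_2=\Big(\frac{3b}2+\frac{5c}4-\frac a4\sigma\Big)\rho_x
-\frac a2\sigma_x\rho.
\]
Integrating by parts and then removing the cutoff, we obtain
\begin{equation}
-2\re[\gamma_2]=\frac a2\big[\sigma^\flat_x|q^\flat|^2\big]
=\II(u)+O(L^{-2}).
\label{eq:mean}
\end{equation}

The functions $\gamma_1,\gamma_3$ are bounded in $H^2$, and
$\gamma_2,\gamma_4$ are bounded in $H^1$. Since
$\|q^\flat_t\|+\|\sigma^\flat_t\|_{H^1}\lesssim L^2$, the time derivatives
of $\gamma_1,\gamma_3$ are $O(L^2)$ in $L^2$, and those of
$\gamma_2,\gamma_4$ are $O(L^2)$ in $H^{-1}$. Put
\[
G_l=|\hat\gamma_1(l)|+|\hat\gamma_3(l)|
+\lr l^{-1}\big(|\hat\gamma_2(l)|+|\hat\gamma_4(l)|\big),
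\]
and define $G'_l$ in the same way from the $\p_t\gamma_j$. By the
Cauchy--Schwarz inequality,
\begin{equation}
\sum_lG_l\lesssim1,\qquad\sum_lG'_l\lesssim L^{5/2}.
\label{eq:G}
\end{equation}

Fix $\chi\in C_0^\infty((1/2,4))$ with $0\leqslant\chi\leqslant1$ and
$\chi=1$ on $[1,2]$. Put $\chi_n=\chi(\pm n/L)$ and
$y_\pm=\sum_n\chi_n|\hat q(n)|^2$. By \eqref{eq:var}, \eqref{eq:para} and
\eqref{eq:mean},
\begin{equation}
\begin{split}
y_\pm'={}&\II(u)\sum_nn\chi_n|\hat q(n)|^2
+\re\sum_{n\ne n'}c_1\hat q(n')\ol{\hat q(n)}\\
&+\re\sum_{n,n'}c_2\ol{\hat q(n')}\,\ol{\hat q(n)}+O(L^{1/2-2s}),
\end{split}
\label{eq:y}
\end{equation}
where
\begin{align*}
c_1&=i(\chi_{n'}n^2-\chi_nn'^2)\hat\gamma_1(n-n')
-2\chi_nn'\hat\gamma_2(n-n'),\\
c_2&=-2i\chi_nn'^2\hat\gamma_3(n+n')+2\chi_nn'\hat\gamma_4(n+n').
\end{align*}
We have used the reality of $\gamma_1$ to symmetrize the first term of
$c_1$. In both double sums $|n|\sim|n'|\sim L$, and in the first one
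$|\chi_{n'}n^2-\chi_nn'^2|\lesssim L|n-n'|$.

Let $\varphi_n=a(n+\vartheta)^4-\lambda(n+\vartheta)^2$,
$\Omega_1=\varphi_{n'}-\varphi_n$ and $\Omega_2=-\varphi_{n'}-\varphi_n$. On
the respective ranges of summation,
\[
|\Omega_1|\sim L^3|n-n'|,\qquad|\Omega_2|\sim L^4,\qquad
|\p_t\Omega_j|\lesssim|\Omega_j|.
\]
Thus $b_j=c_j/(i\Omega_j)$ satisfies $|b_j|\lesssim L^{-2}G_l$ and
$|\p_tb_j|\lesssim L^{-2}(G_l+G_l')$, where $l=n-n'$ for $j=1$ and $l=n+n'$
for $j=2$. Define
\[
\tilde y_\pm=y_\pm-\re\sum_{n\ne n'}b_1\hat q(n')\ol{\hat q(n)}
-\re\sum_{n,n'}b_2\ol{\hat q(n')}\,\ol{\hat q(n)}.
\]
By \eqref{eq:G}, $|\tilde y_\pm-y_\pm|\lesssim L^{-2-2s}$.

When we differentiate $\tilde y_\pm$, the linear part of \eqref{eq:var}
cancels the two double sums in \eqref{eq:y}. The terms containing
$i\mathcal N+\mathcal R$ are $O(L^{-2}L^{2-s}L^{-s})$. The terms containing
$\p_tb_j$ are $O(L^{1/2-2s})$ by \eqref{eq:G}. Since $\II(u)\geqslant1/K$, we
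conclude that
\[
\tilde y_+'\geqslant\frac L{2K}\tilde y_+-CL^{1/2-2s},\qquad
\tilde y_-'\leqslant-\frac L{2K}\tilde y_-+CL^{1/2-2s}.
\]
Integrate the first inequality backward from $T$ and the second forward
from $0$. For $0\leqslant t\leqslant T/2$ this gives
\[
y_+(t)\lesssim e^{-LT/(4K)}L^{-2s}+L^{-2s-1/2},\qquad
y_-(t)\lesssim y_-(0)+L^{-2s-1/2}.
\]
The first bound at $t=0$ implies \eqref{eq:g1}. Multiplying both bounds by
$L^{2s+2/5}$ and summing over dyadic $L$ gives \eqref{eq:g2}. Bounded
frequencies are controlled by $K$.
\end{proof}

\noindent{\bf 3. The category argument.}
For $j\geqslant1$, let $\mathcal A_j$ be the set of $u_0\in X$ which admit a
solution $u\in C([0,1/j];H^3)$ with $\|u_x(t)\|_{H^2}\leqslant j$ and
$\II(u(t))\geqslant1/j$ on $[0,1/j]$. We show that $\mathcal A_j$ is nowhere
dense.

Suppose that $\mathcal A_j$ is dense in a nonempty open set. This set
contains a ball
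\[
O=\{u_0\in X:\|u_0-v\|_{H^{k+1}}<r\}
\]
with smooth center $v$. If $X=C^\infty$, then $k\geqslant2$ is here a
sufficiently large integer. Let $u_0\in\mathcal A_j\cap O$. Apply
\eqref{eq:g2} successively with $s=2,\,2+\frac15,\dots,k-\frac15$, halving
the time interval each time. Then apply \eqref{eq:g1} with $s=k$. We obtain
\begin{equation}
|\hat q_0(n)|\leqslant Cn^{-k-1/4}\qquad(n\geqslant1),
\label{eq:dec}
\end{equation}
with $C$ independent of $u_0$. Here $u_{0x}=q_0e$, and $e$ is any periodic
unit frame with $\nabla_xe=i\vartheta e$ for a constant $|\vartheta|<2$.
Such frames can be chosen to depend continuously on the curve, locally.
By density, \eqref{eq:dec} holds for all $u_0\in O$.

Fix such a frame $e$ along $v$, with $\vartheta\in[0,1)$. For large $n$ put
\[
\ep=n^{-k-9/8},\qquad v^\tau=\exp_v(\tau\ep e^{inx}e)\quad
(0\leqslant\tau\leqslant1).
\]
Then $\|v^1-v\|_{H^{k+1}}\lesssim n^{-1/8}$, so $v^1\in O$. Extend $e$ to a
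smooth family of periodic frames with $B=\vartheta(\tau)$ and $[A]=0$, and
use \eqref{eq:str} with $\tau$ in place of $t$. We have $|p|=\ep$, and $q$ is
uniformly bounded. The second equation of \eqref{eq:str} shows that
$\vartheta'$, $A_x$ and $A$ are $O(\ep)$. In particular
$|\vartheta(1)|<2$.

The curves $\tau\mapsto v^\tau(x)$ are geodesics, so $p_\tau+iAp=0$ and
\[
p=\ep\exp\Big(inx-i\int_0^\tau A\,d\tau'\Big).
\]
The first equation of \eqref{eq:str} then gives
$q_\tau=in\ep e^{inx}+O(\ep)$ uniformly. Since $v$ is smooth, it follows that
\[
|\hat q(1,n)|\geqslant\tfrac12n\ep=\tfrac12n^{-k-1/8}
\]
for large $n$. This contradicts \eqref{eq:dec}. Thus $\mathcal A_j$ is
nowhere dense.

Every datum with $\II(u_0)>0$ which admits a forward solution of class
$H^3$ lies in some $\mathcal A_j$, because $\II(u(t))$ is continuous. The
reflection $x\mapsto-x$ preserves \eqref{eq:pde} and changes the sign of
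$\II$. Together with time reversal, this shows that the data with
$\II(u_0)\ne0$ which admit a solution in either time direction form a meagre
set.

It remains to show that the closed set $\{\II=0\}$ has no interior point in
$X_0$. Otherwise $\II$ vanishes near some smooth $v\in X_0$. Put
$f=\p_x\{S(v)\}|v_x|^2$. Given a smooth $\psi$ with $[\psi]=0$, let
$\phi_\delta$ be the diffeomorphism of $\TT$ whose inverse is
$x\mapsto x+\delta\int_0^x\psi$. For small $\delta$,
\[
0=\II(v\circ\phi_\delta)=\frac a{4\pi}\int_\TT\frac{f}{(1+\delta\psi)^2}\,dx.
\]
Differentiation at $\delta=0$ gives $[f\psi]=0$ for all such $\psi$, so $f$
is constant. Since $f$ vanishes at a maximum point of $S(v)$, we have $f=0$.
But $\p_x\{S(v)\}$ also vanishes wherever $v_x=0$. Hence $S(v)$ is constant,
which contradicts $v\in X_0$. This completes the proof of
Theorem~\ref{thm:non}. \qed

\end{document}
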